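# CMC Bartnik extensions from two straight lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrera Pacheco, Cederbaum, McCormick and Miao constructed extensions of constant mean curvature Bartnik data that have nonnegative scalar curvature, controlled mass, and an exactly Schwarzschild end. We give a one-page proof of their theorem, with the same constants and the full range of parameters. The extension is a single metric written in the area-radius coordinate. Its radial profile is the maximum of two linear functions, with the corner rounded. The same argument lowers the mass threshold and removes the smallness assumption on the mean curvature.

## 1. Introduction

### The theorem

Let $g$ be a metric of positive Gauss curvature and area $4\pi r_o^2$ on $\Sigma\cong\mathbb S^2$, and let $H_o>0$ be a constant. Put
$$
\tau=\tfrac12H_or_o,\qquad \mathfrak m_H=\tfrac12 r_o(1-\tau^2).
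$$
Thus $\tau^2=\frac1{16\pi}\int_\Sigma H_o^2\,dA$, and $\mathfrak m_H$ is the Hawking mass of the data $(\Sigma,g,H_o)$.

Fix a smooth path of metrics $g(t)$, $0\le t\le1$, such that
$$
g(0)=g,\qquad g(1)\text{ is round},\qquad K_{g(t)}>0,\qquad \operatorname{tr}_{g(t)}\dot g(t)=0. \tag{1}
$$
Such paths exist by work of Mantoulidis and Schoen [MS]; the appendix recalls the argument. Set
$$
\alpha=\tfrac14\max_{[0,1]\times\Sigma}|\dot g|^2_{g(t)},\qquad
\beta=r_o^2\min_{[0,1]\times\Sigma}K_{g(t)}.
$$
Area is constant along the path, so $r_o^2K_{g(1)}=1$ and $0<\beta\le1$.

A *Schwarzschild extension of mass $m_e$* will mean a smooth Riemannian 3-manifold $(M,\gamma)$ with boundary and with nonnegative scalar curvature such that:

1. $\partial M$ is isometric to $(\Sigma,g)$ and has mean curvature $H_o$;
2. outside a compact set, $\gamma$ is the Schwarzschild end $(1-2m_e/r)^{-1}dr^2+r^2g_*$, where $g_*$ is a round metric of curvature $1$;
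3. $M$ is foliated by spheres of positive mean curvature, which eventually coincide with the spheres $\{r=\text{const}\}$ of that end.

Mean curvature is taken with respect to the normal pointing to infinity. By property 2, $M$ is asymptotically flat with ADM mass $m_e$.

**Theorem 1** ([CCMM, Theorem 3.1]). *Suppose that $\tau^2<\frac{\beta}{1+\alpha}$, and let $m\in(-\infty,r_o/2)$ satisfy $\tau^2<\frac{\beta}{1+\alpha}\big(1-\frac{2m}{r_o}\big)$. Define*
$$
k=\tau\Big(1-\frac{2m}{r_o}\Big)^{-1/2},\qquad
\kappa=\max\{\tau,k\},\qquad
L=\Big(\frac{\alpha\kappa^2}{\beta-k^2-\alpha\kappa^2}\Big)^{1/2}.
$$
*Then $(\Sigma,g,H_o)$ has a Schwarzschild extension of mass $m_e$ for every*
$$
m_e>m_*:=\mathfrak m_H+\tfrac12r_o(1-k^2)L .
$$

We have $\kappa=\tau$ if $m<0$ and $\kappa=k$ if $m\ge0$, so $m_*$ is exactly the constant defined by two cases in [CCMM]. Together the two hypotheses say that $(1+\alpha)\kappa^2<\beta$. In particular $k<1$, and the denominator in $L$ is positive.

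The choice $m=0$ gives [CCMM, Theorem 1.1], where
$$
m_*=\Big[1+\Big(\frac{\alpha\tau^2}{\beta-(1+\alpha)\tau^2}\Big)^{1/2}\Big]\mathfrak m_H .
$$
A mean convex foliation makes the boundary outer-minimizing, so the Bartnik mass of the data is at most $m_*$.

### Previous work

The proof in [CCMM] follows the method of [MS] and has five parts:

- the collar of Miao and Xie [MX1], with an estimate of the Hawking mass at its far end;
- a deformation of Schwarzschild that creates a band of positive scalar curvature;
- a gluing lemma for metrics $ds^2+f(s)^2g_*$, which interpolates and mollifies while preserving the nonlinear inequality $2ff''<1-f'^2$;
- an approximation of $g(t)$ by paths that are constant near $t=1$;
- a separate construction when $g$ is round.

Later work improved the collar and weakened the hypotheses, but kept the gluing. Miao, Wang and Xie [MWX], Chau and Martens [CM], and Chau and Han [CH] all invoke [CCMM, Proposition 2.1], which consists of the second and third parts above. McCormick and Wolff [MW] adapt the bending and gluing to data that are not time-symmetric.

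A second approach, based on Bartnik's quasi-spherical metrics [B], is taken by Miao and Xie [MX2] and by Miao and Piubello [MP]. It gives mass bounds for any positive function $H$ and avoids gluing. However, it requires the global solution and the asymptotics of a quasilinear parabolic equation, and it does not provide property 2.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1 from the Gauss and Riccati equations and one-variable calculus. No differential equation is solved. There is no bending of Schwarzschild, no gluing lemma, no limit of paths, and no division into cases.

The idea is to take the area radius $r$ as the coordinate on the whole extension, and to prescribe the function
$$
w(r)=r-2\cdot(\text{Hawking mass of the sphere of area radius } r).
$$
The scalar curvature is affine in $(w,w')$ and contains no $w''$. In this variable the radial profiles of the Miao–Xie collar and of Schwarzschild are both straight lines. Where the spheres are round, nonnegative scalar curvature means just $w'\le1$. So we can pass from one line to the other at the point where they cross.

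Several ingredients have precedents. Describing rotationally symmetric metrics by a monotone Hawking mass function is standard; see Lee and Sormani [LS]. Running a path (1) along the area radius appears in [MX2, MP], with a lapse determined by the parabolic equation. Formula (3) below is the analogue, for a lapse depending only on $r$, of a differential inequality in [MP, §2]. Our contribution is to prescribe $w$ directly and globally, so that one construction replaces all five parts above.

Section 4, which is not needed for Theorem 1, shows that changing one choice in the proof gives a stronger statement.

## 2. The curvature formula

Dividing all lengths and masses by $r_o$ leaves $\tau,\alpha,\beta,k$ unchanged. In the proofs we therefore assume $r_o=1$. Then $g_*:=g(1)$ has curvature $1$.

**Lemma.** *Let $w:[1,\infty)\to(0,\infty)$ and $\phi:[1,\infty)\to[0,1]$ be smooth. On $M=[1,\infty)\times\Sigma$ define*
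$$
\gamma=\frac{r}{w(r)}\,dr^2+r^2g(\phi(r)). \tag{2}
$$
*Then the sphere $\{r\}\times\Sigma$ has constant mean curvature $H=2\sqrt{w/r^3}$, and the scalar curvature $R$ of $\gamma$ satisfies*
$$
\tfrac12r^2R=K-w'-\tfrac18\,r\,w\,\phi'^2\,|\dot g|^2. \tag{3}
$$
*Here $K=K_{g(t)}$ and $|\dot g|=|\dot g(t)|_{g(t)}$ are evaluated at $t=\phi(r)$.*

*Proof.* Write $\gamma=ds^2+\sigma$, where $\partial_s=\sqrt{w/r}\,\partial_r$ and $\sigma=r^2g(\phi(r))$. The second fundamental form of a level sphere is
$$
A=\tfrac12\partial_s\sigma=\sqrt{w/r}\,\big(r^{-1}\sigma+\tfrac12r^2\phi'\,\dot g\big).
$$
Since $\dot g$ is trace-free,
$$
H=\frac2r\sqrt{\frac wr},\qquad |A|^2=\tfrac12H^2+\frac{w}{4r}\,\phi'^2|\dot g|^2 .
$$
Since $\partial_s=\frac12rH\,\partial_r$ and $H^2=4w/r^3$,
$$
2\,\partial_sH=\frac r2\,\partial_r(H^2)=\frac{2w'}{r^2}-\tfrac32H^2 .
$$
The Gauss equation $R=2K_\sigma+2\operatorname{Ric}(\partial_s,\partial_s)-H^2+|A|^2$ and the Riccati equation $\partial_sH=-|A|^2-\operatorname{Ric}(\partial_s,\partial_s)$ give
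$$
R=2K_\sigma-2\,\partial_sH-H^2-|A|^2 .
$$
Substituting $K_\sigma=K/r^2$ and the expressions above yields (3). ∎

## 3. Proof of Theorem 1

Fix $m_e>m_*$ and consider the two lines
$$
w_0(r)=\tau^2+k^2(r-1),\qquad w_\infty(r)=r-2m_e .
$$
Their slopes satisfy $k^2<1$. They cross at $r=b:=1+\ell$, where
$$
\ell=\frac{2(m_e-\mathfrak m_H)}{1-k^2}>L\ge0 .
$$
Put $c=b/\ell=1+\ell^{-1}$. Rearranging $\ell^2>L^2$ and using $c^2\le2(1+\ell^{-2})$, we get
$$
\beta-k^2>\alpha\kappa^2(1+\ell^{-2})\ge\tfrac12\alpha\kappa^2c^2. \tag{4}
$$

**Choice of $\phi$.** We have $\int_1^b(c/r)\,dr>\ell c/b=1$. Multiply $c/r$ by a smooth cutoff with values in $[0,1]$ and compact support in $(1,b)$, chosen so that the integral still exceeds $1$. Divide by that integral, and let $\phi$ be the primitive of the result that vanishes at $r=1$. Then, for some $\varepsilon\in(0,\ell)$,
$$
\phi(1)=0,\qquad 0\le r\phi'\le c,\qquad \phi=1\ \text{ on }[b-\varepsilon,\infty).
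$$

**Choice of $w$.** Let $w$ be the convolution on $\mathbb R$ of $\max\{w_0,w_\infty\}$ with a smooth, even, nonnegative function of integral $1$ supported in $[-\varepsilon,\varepsilon]$. This convolution fixes affine functions and preserves bounds on the slope. Hence
$$
w=w_0\ \text{ on }[1,b-\varepsilon],\qquad w=w_\infty\ \text{ on }[b+\varepsilon,\infty),\qquad k^2\le w'\le1 .
$$
In particular $w\ge w(1)=\tau^2>0$ on $[1,\infty)$, so (2) defines a smooth metric $\gamma$.

**Scalar curvature.** On $[1,b-\varepsilon]$ we have $w'=k^2$ and $w=\tau^2+k^2(r-1)\le\kappa^2r$. By (3) and (4),
$$
\tfrac12r^2R\ \ge\ \beta-k^2-\tfrac12\alpha\,r\,w\,\phi'^2\ \ge\ \beta-k^2-\tfrac12\alpha\kappa^2c^2\ >\ 0. \tag{5}
$$
On $[b-\varepsilon,\infty)$ we have $\phi'=0$ and $K=1$, so (3) gives $\tfrac12r^2R=1-w'\ge0$.

**Properties 1–3.** The boundary $\{r=1\}$ has metric $g(0)=g$ and mean curvature $2\sqrt{w(1)}=2\tau=H_o$. For $r\ge b+\varepsilon$,
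$$
\gamma=\frac{dr^2}{1-2m_e/r}+r^2g_* .
$$
Every sphere $\{r\}\times\Sigma$ has positive constant mean curvature by the Lemma. ∎

## 4. A lower threshold, for every positive $H_o$

The bound $w_0\le\kappa^2r$ and inequality (4) served only to reproduce the constant of [CCMM]. Choosing $\phi'$ proportional to $(rw_0)^{-1/2}$ does better.

**Theorem 2.** *Let $H_o>0$ be arbitrary, and let $k$ be any number with $0\le k<\sqrt\beta$. Put*
$$
\lambda=\Big(\frac{\alpha}{2(\beta-k^2)}\Big)^{1/2},\qquad
b_k=\Big(\cosh\frac{k\lambda}2+\frac\tau k\sinh\frac{k\lambda}2\Big)^2,
$$
*with $b_0=(1+\tau\lambda/2)^2$. Then $(\Sigma,g,H_o)$ has a Schwarzschild extension of mass $m_e$ for every real number*
$$
m_e>\widehat m_k:=\mathfrak m_H+\tfrac12r_o(1-k^2)(b_k-1).
$$
*If the hypotheses of Theorem 1 hold, $k$ is as in that theorem, and $\alpha>0$, then $\widehat m_k<m_*$.*

*Proof.* Take $r_o=1$ and define $w_0,w_\infty$ as before. Let
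$$
x(z)=\cosh\frac{kz}2+\frac\tau k\sinh\frac{kz}2,
$$
read as $1+\tau z/2$ if $k=0$. For $z\ge0$ we have $x'>0$ and $4x'^2=w_0(x^2)$. The substitution $r=x(z)^2$ therefore gives $dr=\sqrt{rw_0}\,dz$, and so
$$
\int_1^{b_k}\frac{dr}{\sqrt{rw_0}}=\lambda. \tag{6}
$$

The condition $m_e>\widehat m_k$ says that the two lines cross at some $b>b_k$. By (6), there is a smooth cutoff $\chi$, with values in $[0,1]$ and compact support in $(1,b)$, such that
$$
I:=\int_1^b\frac{\chi\,dr}{\sqrt{rw_0}}>\lambda .
$$
Define $\phi$ by $\phi(1)=0$ and $\phi'=\chi/(I\sqrt{rw_0})$. Then $\phi=1$ on $[b-\varepsilon,\infty)$ for some $\varepsilon\in(0,b-1)$, and
$$
\tfrac12\alpha\,r\,w_0\,\phi'^2\le\frac{\alpha}{2I^2}=(\beta-k^2)\frac{\lambda^2}{I^2}<\beta-k^2 .
$$
Choose $w$ as in Section 3. The first inequality in (5) now gives $R>0$ on $[1,b-\varepsilon]$, and the rest of that proof applies unchanged.

For the comparison, $\alpha>0$ gives $L>0$ and
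$$
\beta-k^2=\alpha\kappa^2(1+L^{-2})\ge\tfrac12\alpha\kappa^2(1+L^{-1})^2 .
$$
Hence
$$
\lambda\le\frac{L}{\kappa(1+L)}<\int_1^{1+L}\frac{dr}{\kappa r}\le\int_1^{1+L}\frac{dr}{\sqrt{rw_0}} .
$$
By (6), $b_k<1+L$, which is the claim $\widehat m_k<m_*$. ∎

Two choices of $k$ give short formulas. If $\tau^2<\beta$, then $k=\tau$ gives
$$
\widehat m_\tau=\mathfrak m_H\,\exp\sqrt{\frac{\alpha\tau^2}{2(\beta-\tau^2)}} .
$$
For non-round $g$, this improves both the hypothesis and the constant of [CCMM, Theorem 1.1].

For any $\tau>0$, the choice $k=0$ gives
$$
\widehat m_0=\frac{r_o}2\Big[\Big(1+\tau\sqrt{\frac{\alpha}{8\beta}}\Big)^2-\tau^2\Big].
$$
This is the bound of [MP, Theorem 1.1] for constant mean curvature, with their invariant $\zeta$ replaced by its upper bound $\sqrt{\alpha/(8\beta)}$.

As upper bounds for the Bartnik mass, the numbers $\widehat m_k$ can also be extracted from the general estimate in [MP, §2], and we claim no improvement on that estimate. What Theorem 2 adds is an elementary construction that realizes every larger mass with an exactly Schwarzschild end.

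## Appendix. Existence of the path

Theorems 1 and 2 hold for any path satisfying (1). For completeness we recall the construction of one from [MS, Lemma 1.2], which uses Moser's argument [Mo].

By uniformization, $g=e^{2u}h$ for a metric $h$ of curvature $1$. Let $f_t=a(t)e^{2(1-t)u}$, where the constant $a(t)>0$ is chosen so that $f_th$ has the same area as $g$. Then $f_0h=g$, the metric $f_1h$ is round, and
$$
f_t\,K_{f_th}=1-(1-t)\Delta_hu=t+(1-t)e^{2u}K_g>0 .
$$
Since $\int_\Sigma\partial_tf_t\,dA_h=0$, the equation $\Delta_hv_t=-\partial_tf_t$ has a unique solution of mean zero, and this solution is smooth on $[0,1]\times\Sigma$. Let $\Phi_t$ be the flow of the time-dependent vector field $f_t^{-1}\nabla^hv_t$, with $\Phi_0=\mathrm{id}$, and put $g(t)=\Phi_t^*(f_th)$. Then
$$
\tfrac12\big(\operatorname{tr}_{g(t)}\dot g\big)\,dA_{g(t)}=\frac d{dt}\,dA_{g(t)}=\Phi_t^*\big((\partial_tf_t+\Delta_hv_t)\,dA_h\big)=0,
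$$
so $g(t)$ satisfies (1). If $g$ is round, one may take the constant path, for which $\alpha=0$, $\beta=1$ and $m_*=\mathfrak m_H$.

## References

[B] R. Bartnik, *Quasi-spherical metrics and prescribed scalar curvature*, J. Differential Geom. 37 (1993), 31–71.

[CCMM] A. J. Cabrera Pacheco, C. Cederbaum, S. McCormick and P. Miao, *Asymptotically flat extensions of CMC Bartnik data*, Classical Quantum Gravity 34 (2017); arXiv:1612.05241.

[CH] A. Chau and L. K. Han, *Bartnik mass of surfaces under a spectral non-negativity condition*, arXiv:2606.21816.

[CM] A. Chau and A. Martens, *On the Bartnik mass of non-negatively curved CMC spheres*, arXiv:2102.03632.

[LS] D. A. Lee and C. Sormani, *Stability of the positive mass theorem for rotationally symmetric Riemannian manifolds*, arXiv:1104.2657.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

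[MP] P. Miao and A. Piubello, *Estimates of the Bartnik mass*, arXiv:2303.13633.

[MS] C. Mantoulidis and R. Schoen, *On the Bartnik mass of apparent horizons*, Classical Quantum Gravity 32 (2015); arXiv:1412.0382.

[MW] S. McCormick and M. Wolff, *Extensions of spacetime Bartnik data and estimates for the Bartnik mass outside of time-symmetry*, arXiv:2602.13096.

[MWX] P. Miao, Y. Wang and N. Xie, *On Hawking mass and Bartnik mass of CMC surfaces*, arXiv:1809.04056.

[MX1] P. Miao and N. Xie, *On compact 3-manifolds with nonnegative scalar curvature with a CMC boundary component*, arXiv:1610.07513.

[MX2] P. Miao and N. Xie, *Bartnik mass via vacuum extensions*, arXiv:1907.02039.
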